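\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{On Clausius' equivalence value in non-equilibrium reaction--diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clausius built the equivalence value of a transformation from the amounts exchanged with the reservoirs, each weighted by a function of the state of its reservoir. Jona-Lasinio has pointed out an analogue for non-equilibrium diffusive systems: an exact 1-form which, however, contains an additional bulk term. We extend this 1-form to reaction--diffusion systems with any number of species and prove the quasi-static expansion on which it rests. We then give a necessary and sufficient condition for the exchanges alone to define an equivalence value. In particular, every homogeneous isotropic boundary driven diffusion of one species satisfies a Clausius equality and inequality involving only boundary exchanges, arbitrarily far from equilibrium, with a weight that is unique up to affine changes.
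\end{abstract}

\section{Introduction}

Why is heat divided by the temperature, and not by some other function of it? In his fourth memoir \cite{c4} Clausius did not take the answer for granted. He multiplied each quantity of heat by an unknown function of the temperature, and required that transformations which can replace one another receive the same \emph{equivalence value}. Only exchanges with the environment enter this construction. Here we pose the same problem for transformations between non-equilibrium stationary states.

\medskip

Our starting point is the paper \cite{jl} of Jona-Lasinio. It concerns one conserved density with mobility $\chi(\rho)$, driven by a field $E$ and by a boundary chemical potential $\lambda$. Suppose that in a transformation of long duration $\tau$ the density and the current deviate from their stationary values $\bar\rho,\bar J$ by $r/\tau$ and $g/\tau$. A formula from macroscopic fluctuation theory \cite{mft,qc} then gives the change of the free energy:
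\begin{equation}\label{old}
\Delta F=\int_0^1\! ds\,\Big\{\int_\Lambda E\cdot g-\int_{\partial\Lambda}\lambda\, g\cdot\hat n+\int_\Lambda r\,\bar J\cdot(\chi^{-1})'(\bar\rho)\bar J\Big\}.
\end{equation}
In \cite{jl} this is read as an equivalence of quasi-static transformations, and the extension to reaction--diffusion dynamics is proposed as a problem. Gabrielli and Jona-Lasinio \cite{gjl} have since given a direct proof of \eqref{old} and worked out examples. They also treat one conserved density, and they assume the expansion in $1/\tau$.

\medskip

The first two terms of \eqref{old} are the excess work in the sense of Oono and Paniconi \cite{op}. The third is not an exchange with the environment and has no counterpart in Clausius. Without such a term, the Clausius relation is known to hold near equilibrium \cite{knst} and in linear irreversible thermodynamics (see \cite[Sec.~II\,B]{mn}). Sagawa and Hayakawa \cite{sh} showed for Markov jump processes that the excess is a geometric line integral which in general depends on the path. Other Clausius relations hold far from equilibrium \cite{hs,bgjl,mn}, and there is a related decomposition for reaction--diffusion systems \cite{nyki}. They subtract a quantity computed from the instantaneous internal state, so they cannot be evaluated from the exchanges alone.

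\medskip

We obtain three results.
\begin{enumerate}
\item Formula \eqref{old} extends to reaction--diffusion systems with any number of species. The quasi-static limit is proved, with a rate, along any path of linearly stable stationary states (Theorem~\ref{t1}).
\item The weighted exchanges alone define an equivalence value if and only if certain resistances do not depend on the local state. This is also equivalent to a Clausius inequality at arbitrary speed (Theorem~\ref{t2}, where the systems covered are listed).
\item For a homogeneous isotropic boundary driven diffusion, Clausius' problem always has a solution, and essentially only one. The weight is the primitive of the diffusion coefficient (Corollary~\ref{c1}). For a conductor with thermal conductivity $\varkappa(T)$, the factor $1/T$ is thus replaced, up to sign, by $\int^T\!\varkappa\,dT$.
\end{enumerate}

Several ingredients are borrowed. The last weight is the classical Kirchhoff transform. At constant drivings our balance law for it reduces to a Lyapunov identity of Bodineau, Lebowitz, Mouhot and Villani \cite{blmv}. For linear heat conduction the associated state function is the entransy of \cite{guo}. The orthogonality used in Section~3 is a continuum form of Tellegen's theorem \cite{tel}. One case of Theorem~\ref{t2} uses the solutions of Sylvester and Uhlmann \cite{su} together with a second order linearization, as in quasilinear inverse problems \cite{sun}.

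\section{\sl Macroscopic Dynamics}

Let $\Lambda\subset\mathbb R^d$ be a bounded connected smooth domain with outer normal $\hat n$. It contains $N$ species with densities $\rho\in\mathbb R^N$ and free energy density $f(x,\rho)$. As unknown we use the chemical potential $\mu=\partial_\rho f$, which ranges in an open convex set $I\subset\mathbb R^N$. Thus $\rho=m(x,\mu)$, and we assume that the symmetric matrix $m'=\partial_\mu m$ is positive definite. The dependence on $x$ allows for inhomogeneous media and for a fixed external potential.

\medskip

There are $K\ge0$ reactions, with stoichiometric vectors $\nu_a\ne0$. Each event of type $a$ draws a free energy $\lambda_a(t,x)\in\nu_a\cdot I$ from bulk reservoirs. An internal reaction has $\lambda_a=0$. The evolution is
\begin{equation}\label{dyn}
\begin{cases}
\partial_t\rho+\nabla\cdot j=\sum_a\nu_ak_a,\\
j=\chi(x,\mu)\,(E-\nabla\mu),\\
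k_a=\ell_a(x,\mu,\lambda_a)\,(\lambda_a-\nu_a\cdot\mu),\\
\mu=\lambda\quad\text{on }\partial\Lambda .
\end{cases}
\end{equation}
All coefficients and drivings are smooth, $\chi$ is a symmetric positive definite $Nd\times Nd$ matrix, and $\ell_a>0$. A dot contracts both space and species indices.

The third line of \eqref{dyn} is not a linear approximation. It holds whenever $k_a=k_a^+-k_a^-$ with the local detailed balance $k_a^+/k_a^-=e^{\lambda_a-\nu_a\cdot\mu}$, for instance for mass action kinetics. For $N=1$, $K=0$ and a homogeneous medium, \eqref{dyn} is the dynamics of \cite{jl}, with diffusion coefficient $D=\chi f''$.

\medskip

A \emph{state} consists of time independent drivings $(\lambda,\lambda_a,E)$ and a smooth stationary solution $\bar\mu$, which need not be unique. Its density, current and reaction rates are denoted by $\bar\rho,\bar J,\bar k_a$. A variation $w$ of $\bar\mu$ at fixed drivings changes the fluxes by
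\begin{equation}\label{lin}
g[w]=-\chi\nabla w+(w\cdot\partial_\mu\chi)\chi^{-1}\bar J,\qquad
\kappa_a[w]=w\cdot\partial_\mu k_a .
\end{equation}
We set $Lw=-\nabla\cdot g[w]+\sum_a\nu_a\kappa_a[w]$ and $A=(m')^{-1}L$.

Fix $p>d+2$ and regard $A$ as an operator in $L^p$ with domain $Y=W^{2,p}\cap W_0^{1,p}$. After conjugation by $(m')^{1/2}$ its principal part is symmetric and strongly elliptic. With Dirichlet conditions such an operator has compact resolvent, generates an analytic semigroup and has maximal $L^p$ regularity \cite{dhp}. The state is \emph{stable} if the spectrum of $A$ lies in the open left half plane.

We use two standard facts. First, stability persists under perturbations of $A$ that are small as operators $Y\to L^p$, and the exponential decay of the semigroup is locally uniform. This follows from a Neumann series for the resolvent. Second, equilibrium states, those with $\bar J=0$ and $\bar k_a=0$, are stable. Indeed, for them
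\[
Lw=\nabla\cdot(\chi\nabla w)-\sum_a\ell_a\,\nu_a(\nu_a\cdot w)
\]
is symmetric and negative definite.

\section{\sl Transformations and Energy Balance}

A \emph{transformation} of duration $\tau$ is a smooth path of stable states on $[0,\tau]$, together with a solution $\mu\in W_p^{2,1}$ of \eqref{dyn} with the corresponding drivings. Following Clausius, we weight the exchange with each reservoir by a function $\theta$ of its potential. We consider two settings.
\begin{itemize}
\item[(W)] \emph{The work.} Here $\theta$ is the identity, and $N$ and all the drivings $\lambda,\lambda_a,E$ are arbitrary.
\item[(C)] \emph{Clausius' problem.} Here $N=1$, $\nu_a=1$ and $E=0$, while $\lambda$ and $\lambda_a$ are arbitrary. The weight $\theta:I\to\mathbb R$ is any smooth non-constant function. We choose its sign so that $\theta'>0$ somewhere.
\end{itemize}
The \emph{weighted excess} is
\begin{equation}\label{X}
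X=\int_0^\tau\!dt\,\Big\{\int_\Lambda E\cdot\hat\jmath-\int_{\partial\Lambda}\theta(\lambda)\cdot\hat\jmath\,\hat n+\sum_a\int_\Lambda\theta(\lambda_a)\,\hat k_a\Big\},
\end{equation}
where $\hat\jmath=j-\bar J$ and $\hat k_a=k_a-\bar k_a$, and the bars refer to the state at time $t$. Let $\Psi(\rho)=\int_\Lambda\psi(x,\rho)$, where $\partial_\rho\psi=\theta(\mu)$. In setting (W), $X$ is the excess work and $\Psi$ is the free energy $F$.

Define the \emph{resistances}
\begin{equation}\label{res}
R(x,\mu)=\theta'(\mu)\,\chi^{-1},\qquad
R_a(x,\mu,\lambda_a)=\frac{\theta(\lambda_a)-\nu_a\cdot\theta(\mu)}{k_a},
\end{equation}
with $\theta'=1$ in setting (W). They are smooth, also where $k_a=0$. In both settings $u=\theta(\mu)$ satisfies
\begin{equation}\label{ohm}
Rj=E-\nabla u,\qquad R_ak_a=\theta(\lambda_a)-\nu_a\cdot u .
\end{equation}

\begin{proposition}\label{p1}
For every transformation,
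\begin{equation}\label{bal}
X=\Psi(\rho(\tau))-\Psi(\rho(0))+\int_0^\tau(\mathcal D-\mathcal H)\,dt,
\end{equation}
where
\begin{align*}
\mathcal D&=\int_\Lambda\Big[\hat\jmath\cdot R\hat\jmath+\sum_aR_a\hat k_a^2\Big],\\
\mathcal H&=\int_\Lambda\Big[\bar J\cdot(R-\bar R)\bar J+\sum_a(R_a-\bar R_a)\bar k_a^2\Big].
\end{align*}
\end{proposition}

\begin{proof}
By stationarity, $\partial_t\rho=-\nabla\cdot\hat\jmath+\sum_a\nu_a\hat k_a$. Multiply by $u$, integrate by parts and use \eqref{ohm}. The expression in braces in \eqref{X} is then found to be
\[
\frac{d\Psi}{dt}+\int_\Lambda\Big[\hat\jmath\cdot Rj+\sum_a\hat k_aR_ak_a\Big]
=\frac{d\Psi}{dt}+\mathcal D+\int_\Lambda\Big[\bar J\cdot R\hat\jmath+\sum_a\bar k_aR_a\hat k_a\Big].
\]
Next multiply $\nabla\cdot\bar J=\sum_a\nu_a\bar k_a$ by $u-\bar u$, which vanishes on $\partial\Lambda$. Integrating and using \eqref{ohm} gives
\[
\int_\Lambda\Big[\bar J\cdot(Rj-\bar R\bar J)+\sum_a\bar k_a(R_ak_a-\bar R_a\bar k_a)\Big]=0 .
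\]
This says that the last integral of the preceding display equals $-\mathcal H$.
\end{proof}

A \emph{protocol} $\gamma$ is a smooth path of stable states, $s\in[0,1]$, constant near its endpoints. Every piecewise smooth path can be parametrized in this way. Let $w(s)$ be the solution of
\begin{equation}\label{w}
Lw=\partial_s\bar\rho,\qquad w|_{\partial\Lambda}=0 .
\end{equation}
Since $w$ is linear in the velocity of the path, the following expressions define 1-forms on the space of stable states:
\begin{align}
\omega&=\Big\{\int_\Lambda E\cdot g[w]-\int_{\partial\Lambda}\theta(\lambda)\cdot g[w]\,\hat n+\sum_a\int_\Lambda\theta(\lambda_a)\,\kappa_a[w]\Big\}\,ds,\label{om}\\
\Omega&=\Big\{\int_\Lambda w\cdot\Pi\Big\}\,ds,\qquad
\Pi=\bar J\cdot(\partial_\mu R)\bar J+\sum_a\bar k_a^2\,\partial_\mu R_a .\label{Om}
\end{align}

\begin{theorem}\label{t1}
Run a protocol $\gamma$ with $s=t/\tau$, starting from $\bar\mu(0)$. For large $\tau$ the solution $\mu^\tau$ of \eqref{dyn} exists on $[0,\tau]$, and
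\begin{equation}\label{exp}
\sup_{s\in[0,1]}\big\|\mu^\tau(\tau s)-\bar\mu(s)-\tau^{-1}w(s)\big\|_{C^1(\bar\Lambda)}\le C\tau^{-2}.
\end{equation}
Moreover $X=\int_\gamma\omega+O(1/\tau)$, and $\omega+\Omega$ is exact:
\begin{equation}\label{new}
\Psi(\bar\rho(1))-\Psi(\bar\rho(0))=\int_\gamma(\omega+\Omega).
\end{equation}
\end{theorem}

In setting (W), \eqref{new} is the extension of \eqref{old} asked for in \cite{jl}. Each reaction contributes its excess chemical work, and the square of its stationary rate times the variation of its resistance. For $N=1$ and $K=0$ we recover \eqref{old}, with $r=m'w$.

\begin{proof}
Put $\epsilon=1/\tau$ and extend the protocol as a constant for $s>1$. We work on successive windows $[t_0,t_0+t_*]$. On a window, let $\|\cdot\|$ be the norm of $W^{1,p}(L^p)\cap L^p(Y)$ and $\|\cdot\|_p$ the space-time $L^p$ norm. Let $|\cdot|_*$ be the norm of the trace space, which consists of the $W^{2-2/p,p}$ functions vanishing on $\partial\Lambda$. Since $p>d+2$, we have $\|e(t)\|_{C^1}\le C|e(t)|_*\le C'\|e\|$.

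For frozen $s$, the solutions of $\partial_te=A_se+h$ satisfy
\begin{equation}\label{mr}
\|e\|\le C_0\big(|e(t_0)|_*+\|h\|_p\big),\qquad
|e(t_0+t_*)|_*\le\tfrac12|e(t_0)|_*+C_0\|h\|_p .
\end{equation}
The first bound is maximal regularity. The second follows from it and from stability, once $t_*$ is large enough. By compactness, $t_*$ and $C_0$ can be chosen independent of $s$.

Write \eqref{dyn} as $\partial_t\mu=\mathcal G(\epsilon t,\mu)$. Then $\mathcal G(s,\cdot)$ vanishes at $\bar\mu(s)$ and has derivative $A_s$ there. By \eqref{w}, the function $\tilde\mu=\bar\mu(\epsilon t)+\epsilon w(\epsilon t)$ solves the equation up to a uniform error $O(\epsilon^2)$. It has the correct boundary values, and also the correct initial value because $w(0)=0$. On a window, $e=\mu^\tau-\tilde\mu$ must therefore solve $\partial_te=A_{\epsilon t_0}e+h(e)$, where
\[
h(e)=\mathcal G(\epsilon t,\tilde\mu+e)-\partial_t\tilde\mu-A_{\epsilon t_0}e .
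\]
The map $\mathcal G$ is affine in the second derivatives of $\mu$, with coefficients smooth in $(s,x,\mu,\nabla\mu)$. Hence, for small $e$ and $e'$,
\[
\|h(0)\|_p\le C_1\epsilon^2,\qquad
\|h(e)-h(e')\|_p\le C_1\big(\epsilon+\|e\|+\|e'\|\big)\|e-e'\| ,
\]
with $C_1$ independent of $t_0$ and $\epsilon$.

Let $B=4C_0C_1$ and suppose $|e(t_0)|_*\le B\epsilon^2$. For small $\epsilon$ we have $\|h(e)\|_p\le2C_1\epsilon^2$ on the ball $\|e\|\le C_0(B+2C_1)\epsilon^2$. By \eqref{mr}, solving the linear equation with source $h(e)$ is then a contraction of this ball. Its fixed point satisfies
\[
|e(t_0+t_*)|_*\le(B/2+2C_0C_1)\epsilon^2=B\epsilon^2 .
\]
Since $e(0)=0$, induction over the windows gives existence and \eqref{exp}.

By \eqref{exp}, uniformly up to the boundary, $\hat\jmath=\epsilon g[w]+O(\epsilon^2)$ and $\hat k_a=\epsilon\kappa_a[w]+O(\epsilon^2)$. Likewise $\mathcal H=\epsilon\int_\Lambda w\cdot\Pi+O(\epsilon^2)$ and $\mathcal D=O(\epsilon^2)$. Integrating over $[0,\tau]$ gives the estimate for $X$, and \eqref{new} is the limit of \eqref{bal}.
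\end{proof}

\section{\sl Determination of the Equivalence Value}

The quasi-static excess is the integral of $\omega$ alone. We now determine when it is an equivalence value.

\begin{theorem}\label{t2}
Consider either setting {\rm(W)}, or setting {\rm(C)} in one of these cases:
\begin{itemize}
\item[\rm(a)] $K\ge1$;
\item[\rm(b)] $K=0$ and $\chi$ does not depend on $x$;
\item[\rm(c)] $K=0$, $\chi$ is scalar and $d\ge3$.
\end{itemize}
Then the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\oint_\gamma\omega=0$ for every closed protocol $\gamma$.
\item[\rm(ii)] The resistances $R$ and $R_a$ do not depend on $\mu$.
\item[\rm(iii)] There is a functional $G$, continuous in the uniform norm, such that every transformation satisfies $X\ge G(\rho(\tau))-G(\rho(0))$.
\end{itemize}
If {\rm(ii)} holds, then $\omega=d\Psi$ and {\rm(iii)} holds with $G=\Psi$. This last assertion does not require {\rm(a)--(c)}.
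\end{theorem}

In setting (W), condition (ii) says that $\chi$ and all the $\ell_a$ are independent of $\mu$. In setting (C) it says that
\begin{equation}\label{sep}
\chi(x,\mu)=\theta'(\mu)\,\Gamma(x),\qquad
k_a=\Gamma_a(x,\lambda_a)\,[\theta(\lambda_a)-\theta(\mu)]
\end{equation}
for some positive $\Gamma$ and $\Gamma_a$. The weight, if it exists, is therefore unique up to a multiplicative and an additive constant.

\medskip

\noindent\emph{Proof.} If (ii) holds, then $\mathcal H=0$ and $\Omega=0$. Moreover $\theta'>0$ everywhere, so $\mathcal D\ge0$. Now \eqref{bal} and \eqref{new} give the last assertion, and with it (i) and (iii). If (iii) holds, we run a closed protocol slowly and obtain $\oint\omega\ge0$ from Theorem~\ref{t1}. The reversed protocol gives the opposite inequality, hence (i).

It remains to deduce (ii) from (i). By \eqref{new}, (i) means that $\Omega$ integrates to zero on every loop. In particular $\Omega$ is closed on every smooth two-parameter family of stable states.

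For $c\in I$, let $L_c$ be the operator $L$ of the equilibrium state with $\bar\mu\equiv c$. Given $x_0\in\Lambda$, let $B_\delta$ be the ball of radius $\delta$ around $x_0$. Let $0\le\eta_\delta\le1$ be a smooth function supported in $B_\delta$ and equal to $1$ on $B_{\delta-\delta^2}$. Multiplication by a bounded function supported in $B_\delta$ has norm $O(\delta^{d/p})$ from $Y$ to $L^p$. This allows us to drive a reaction far from equilibrium inside $B_\delta$ without losing stability.

\subsection*{Setting (W)}

Any profile $\bar\mu$, potentials $\lambda_a$ and constant $\xi\in\mathbb R^{Nd}$ define a state through
\begin{equation}\label{real}
\bar J=\xi+\nabla\Delta^{-1}\sum_a\nu_a\bar k_a,\qquad
E=\nabla\bar\mu+\chi^{-1}\bar J,\qquad
\lambda=\bar\mu|_{\partial\Lambda},
\end{equation}
where $\Delta^{-1}$ is the inverse Dirichlet Laplacian. Take a path $t\in[0,1]$ of stable states of this form, with $\bar\mu\equiv c$ throughout, which starts at equilibrium. We claim that $\Pi=0$ at $t=1$.

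Let $w_0\in C_c^\infty(\Lambda;\mathbb R^N)$ and $v=Aw_0$, with $A$ taken at $t=1$. Replace $c$ by $c+sv$ in \eqref{real}, keeping $\lambda_a$ and $\xi$ as they are. For small $|s|$ we obtain a two-parameter family of stable states. The profile does not depend on $t$, so on this family $\Omega=\alpha(s,t)\,ds$. Since $\Omega$ is closed, $\alpha$ does not depend on $t$. Therefore
\[
\int_\Lambda w_0\cdot\Pi\big|_{t=1}=\alpha(0,1)=\alpha(0,0)=0,
\]
because $\Pi$ vanishes at equilibrium. This proves the claim.

Apply it first with $\lambda_a=\nu_a\cdot c$ and current $t\xi$. These states are stable for small $\xi$, and we get $\xi\cdot\partial_\mu R(x,c)\,\xi=0$. As $R$ is symmetric and $c$ is arbitrary, $R$ and $\chi$ do not depend on $\mu$.

Next fix a reaction $a$ and $z\in\nu_a\cdot I$. Take $\xi=0$, $\lambda_b=\nu_b\cdot c$ for $b\ne a$, and
\[
\lambda_a=\nu_a\cdot c+t\,(z-\nu_a\cdot c)\,\eta_\delta .
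\]
Since $\partial_\mu\chi=0$, the difference $L-L_c$ is a bounded multiplication supported in $B_\delta$. The path is thus stable for small $\delta$. The claim gives $(k_a^2\,\partial_\mu R_a)(x_0,c,z)=0$. Hence $\partial_\mu R_a=0$ for $z\ne\nu_a\cdot c$, and everywhere by continuity.

\subsection*{Setting (C)}

Now there is no field with which to prescribe the profile. Instead we combine a perturbation of the reservoirs with a common shift of all their potentials. Let
\[
\phi_c=-L_c^{-1}m'(\cdot,c),\qquad
L_c=\nabla\cdot\chi(x,c)\nabla-\sum_b\ell_b(x,c,c).
\]
By the strong maximum principle $\phi_c>0$ in $\Lambda$. For a common shift at equilibrium, \eqref{w} gives $w\,ds=-\phi_c\,dc$.

\medskip

\emph{Step 1: the reactions.} Fix $a$, $x_0$ and a compact interval $I_0\subset I$. For $(c,z)\in I_0^2$ choose
\[
\lambda=c,\qquad\lambda_b=c\quad(b\ne a),\qquad\lambda_a=c+(z-c)\eta_\delta .
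\]
All the estimates in this step are uniform on $I_0^2$ as $\delta\to0$. With $\bar\mu=c+y$ the stationary equation is
\[
\mathcal F(y):=\nabla\cdot\big(\chi(x,c+y)\nabla y\big)+\sum_bk_b(x,c+y,\lambda_b)=0 .
\]
Near the origin, $\mathcal F:Y\to L^p$ has a second derivative bounded uniformly in $\delta$. Both $\mathcal F(0)$ and $\mathcal F'(0)-L_c$ are $O(\delta^{d/p})$. The implicit function theorem gives a solution with $\|y\|_Y=O(\delta^{d/p})$, which is smooth in $(x,c,z)$ by elliptic regularity. Since $L\to L_c$, these states are stable.

The partial derivatives $\partial_c\mathcal F$ and $\partial_z\mathcal F$ at this solution tend to zero in $L^p$. For the first we use that $\partial_\mu k_b+\partial_{\lambda_b}k_b=0$ when $\mu=\lambda_b$. Hence $\partial_cy$ and $\partial_zy$ tend to zero in $Y$, and $w\,ds\to-\phi_c\,dc$ uniformly on $\bar\Lambda$.

Except for $b=a$ inside $B_\delta$, we have $\bar k_b=-\ell_by$. Multiplying the stationary equation by $y$ therefore yields
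\[
\int_\Lambda\nabla y\cdot\chi\nabla y=\sum_b\int_\Lambda\bar k_b\,y\le C\delta^d\|y\|_\infty=o(\delta^d).
\]
By the Poincar\'e inequality, also $\int_\Lambda y^2=o(\delta^d)$. So at order $\delta^d$ only reaction $a$ inside $B_\delta$ contributes to \eqref{Om}, and
\[
|B_\delta|^{-1}\,\Omega\longrightarrow-\phi_c(x_0)\,(k_a^2\,\partial_\mu R_a)(x_0,c,z)\,dc .
\]
The limit form integrates to zero around every rectangle in $I_0^2$, so its coefficient does not depend on $z$. The coefficient vanishes at $z=c$, hence identically. As before we conclude that $\partial_\mu R_a=0$.

\medskip

\emph{Step 2: the diffusion.} By Step 1, $\Pi=\bar J\cdot(\partial_\mu R)\bar J$. Given smooth functions $h$ and $h_a$, take $\lambda=c+\epsilon h$ and $\lambda_a=c+\epsilon h_a$. For small $\epsilon$ the implicit function theorem gives a smooth family of stable states $\bar\mu=c+\epsilon v+O(\epsilon^2)$, where
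\begin{equation}\label{v}
L_cv=-\sum_a\ell_a(x,c,c)\,h_a\ \text{ in }\Lambda,\qquad v=h\ \text{ on }\partial\Lambda .
\end{equation}
Let $Q(x)$ be the symmetric matrix $\chi(\partial_\mu R)\chi$ at $(x,c)$. Since $\bar J=-\epsilon\chi\nabla v+O(\epsilon^2)$, we have $\Omega=\epsilon^2(\alpha_1\,dc+\alpha_2\,d\epsilon)$ with smooth coefficients, and $\alpha_1(c,0)=-\int_\Lambda\phi_c\,\nabla v\cdot Q\nabla v$. The term of order $\epsilon$ in $d\Omega=0$ gives
\begin{equation}\label{key}
\int_\Lambda\phi_c\,\nabla v\cdot Q\nabla v=0
\end{equation}
for every solution of \eqref{v}. We must show that $Q=0$.

\medskip

In case (a), every smooth $v$ solves \eqref{v} for suitable $h$ and $h_1$. Take $v=t^{-1}\varphi(x)\sin(t\,\xi\cdot x)$ and let $t\to\infty$. Then $\int_\Lambda\phi_c\,\varphi^2\,\xi\cdot Q\xi=0$ for all smooth $\varphi$ and all $\xi$, so $Q=0$.

In case (b), $Q$ is constant and $v=\xi\cdot x$ solves \eqref{v}. Since $\phi_c>0$, again $Q=0$.

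In case (c), extend $\chi_c=\chi(\cdot,c)$ to a smooth positive function on $\mathbb R^d$ and put $P=\phi_cQ/\chi_c$. Any two complex solutions $v_\pm$ of $\nabla\cdot(\chi_c\nabla v)=0$ satisfy
\[
2\chi_c\nabla v_+\cdot\nabla v_-=\nabla\cdot\big(\chi_c\nabla(v_+v_-)\big).
\]
Polarizing \eqref{key} therefore gives
\begin{equation}\label{pol}
\int_\Lambda P\;\nabla\cdot\big(\chi_c\nabla(v_+v_-)\big)=0 .
\end{equation}
We use the following theorem of Sylvester and Uhlmann \cite{su}. Let $q$ be smooth on a closed ball in $\mathbb R^d$, $d\ge3$, and let $k>d/2$. For every $\zeta\in\mathbb C^d$ with $\zeta\cdot\zeta=0$ and $|\zeta|$ large, the equation $\Delta V=qV$ has a solution $V=e^{\zeta\cdot x}(1+r_\zeta)$ on the ball with $\|r_\zeta\|_{H^k}\le C/|\zeta|$.

Take a ball containing $\bar\Lambda$ in its interior, $k>d/2+2$ and $q=\chi_c^{-1/2}\Delta\chi_c^{1/2}$. Then $v=\chi_c^{-1/2}V$ solves $\nabla\cdot(\chi_c\nabla v)=0$. Given $\xi\in\mathbb R^d$, choose orthonormal vectors $e_1,e_2$ orthogonal to $\xi$ and set
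\[
\zeta_\pm=\pm te_1+i\big(\xi/2\pm\sqrt{t^2-|\xi|^2/4}\;e_2\big).
\]
As $t\to\infty$, the product $v_+v_-$ converges to $\chi_c^{-1}e^{i\xi\cdot x}$ in $C^2(\bar\Lambda)$. By \eqref{pol}, the compactly supported distribution $\chi_c^{-1}\nabla\cdot(\chi_c\nabla(P\mathbf 1_\Lambda))$ has zero Fourier transform, and so it vanishes. Thus $P\mathbf 1_\Lambda$ is smooth by elliptic regularity and zero by the maximum principle. Hence $Q=0$.

Since $c$ is arbitrary, $\partial_\mu R=0$ in all three cases. \qed

\section{\sl Consequences and Examples}

In the setting of \cite{jl}, Theorem~\ref{t2} shows that the excess work is independent of the path if and only if the mobility is constant. Under boundary driving, a change of weight removes this restriction.

\begin{corollary}\label{c1}
Let $\partial_t\rho=\nabla\cdot(D(\rho)\nabla\rho)$ with scalar $D>0$, in any dimension. The boundary form $\omega=-\{\int_{\partial\Lambda}\theta(\lambda)\,g\cdot\hat n\}\,ds$ is exact if and only if, up to an affine change,
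\[
\theta(\lambda)=\int^\lambda\chi\,d\mu=\int^{m(\lambda)}D(\rho)\,d\rho .
\]
With this weight $\omega=d\Psi$, where $\psi''=D$, and every transformation satisfies
\begin{equation}\label{ineq}
-\int_0^\tau\!dt\int_{\partial\Lambda}\theta(\lambda)\,(j-\bar J)\cdot\hat n
\;\ge\;\Delta\Psi+\frac1\tau\,\|\rho(\tau)-\rho(0)\|_{-1}^2 .
\end{equation}
Here $\Delta\Psi=\Psi(\rho(\tau))-\Psi(\rho(0))$, and $\|\cdot\|_{-1}$ is the norm dual to $\|\nabla\cdot\|_{L^2}$ on $H_0^1(\Lambda)$.
\end{corollary}

\begin{proof}
The statements on $\omega$ are case (b) of Theorem~\ref{t2}. With this weight $R=1$ and $\hat\jmath=-\nabla(u-\bar u)$, where $u-\bar u$ vanishes on $\partial\Lambda$. Since $\partial_t\rho=-\nabla\cdot\hat\jmath$, we get $\mathcal D=\|\partial_t\rho\|_{-1}^2$. Now \eqref{ineq} follows from \eqref{bal} and the Cauchy--Schwarz inequality in time.
\end{proof}

\emph{Heat conduction.} Here $\rho$ is the energy density, $\mu=-1/T$ and $\chi=T^2\varkappa(T)$, so that $\theta=\int^T\!\varkappa\,dT$. Excess heat divided by the temperature is exact if and only if $\varkappa\propto T^{-2}$.

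\medskip

\emph{An interval.} In the setting of Corollary~\ref{c1}, take $\Lambda=(0,1)$ with boundary potentials $\lambda_-$ and $\lambda_+$. Then $g=-\partial_x(\chi w)$ has zero integral, and $\partial_xg=-\partial_s\bar\rho$. Integration by parts gives, for any weight,
\[
\omega=\theta(\lambda_-)\,d\!\int_0^1(1-x)\bar\rho\,dx+\theta(\lambda_+)\,d\!\int_0^1x\bar\rho\,dx .
\]
The function $\int^{\bar\rho(x)}D$ is affine in $x$. Hence $\partial\bar\rho/\partial\lambda_+=x\,\chi(\lambda_+)/D(\bar\rho)$, and symmetrically for $\lambda_-$. It follows that
\[
d\omega=\big[\theta'(\lambda_-)\chi(\lambda_+)-\theta'(\lambda_+)\chi(\lambda_-)\big]
\Big(\int_0^1\frac{x(1-x)}{D(\bar\rho)}\,dx\Big)\,d\lambda_-\wedge d\lambda_+ ,
\]
which confirms the criterion directly.

For the symmetric exclusion process, $D=1$ and $\chi=\rho(1-\rho)$. The excess work has $d\omega=\frac16[\chi(\lambda_+)-\chi(\lambda_-)]\,d\lambda_-\wedge d\lambda_+$. If instead the exchanges are weighted by the reservoir densities $\rho_\pm$, then $\omega=\frac16\,d(\rho_-^2+\rho_-\rho_++\rho_+^2)$.

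\medskip

\emph{Reactions.} For exclusion with spin flips, $k_1=e^{\lambda_1}(1-\rho)-\rho$, the same weight $\theta(\mu)=e^\mu/(1+e^\mu)$ satisfies \eqref{sep}. Consider instead independent particles, $\chi=\rho=e^\mu$, created and annihilated in pairs, $k_1=e^{2\lambda_1}-\rho^2$. Diffusion forces $\theta=e^\mu$, and then $R_1=(e^{\lambda_1}+\rho)^{-1}$ depends on $\mu$. No weight exists, and the term $\Omega$ in \eqref{new} is indispensable.

\medskip

\emph{A fixed external potential.} Let $K=0$, $d\ge3$, $I=\mathbb R$ and $\chi=\chi_0(\mu-U(x))$, with $\chi_0$ scalar and $U$ not constant. By \eqref{sep}, a weight exists exactly when $(\log\chi_0)'(\mu-U(x))$ does not depend on $x$. Since the range of $U$ is an interval, this means $\chi_0(\mu)=Ce^{\beta\mu}$. The values $\beta=0$ and $\beta=1$ give the Ginzburg--Landau and zero range models.

\section{Concluding remarks}

The equivalence of transformations out of equilibrium has two meanings. The one proposed in \cite{jl} allows a bulk term, and it holds for all the systems \eqref{dyn} along stable stationary states. Clausius' own meaning allows only exchanges, and Theorem~\ref{t2} identifies the systems for which it holds. When it fails, some slow cycle has negative excess, and by repeating that cycle $X$ can be made as negative as we wish.

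\medskip

Unlike the absolute temperature, the weight of Corollary~\ref{c1} depends on the material. It cannot be detected by transformations through homogeneous equilibria, since with a single potential $\lambda$ every weight gives an exact form. It is selected by the cycles that carry a stationary current.

\medskip

Our results concern the hydrodynamic equations and do not cover protocols that cross a bifurcation or follow a periodic orbit. In setting (C) without reactions, we have not proved the necessity of \eqref{sep} for inhomogeneous media that are anisotropic or have $d\le2$. For several species we have treated only the work, and the classification of other weights remains open.

\begin{thebibliography}{99}

\bibitem{c4} Clausius R., \emph{On a modified form of the second fundamental theorem of the mechanical theory of heat}, Pogg. Annalen {\bf 93}, 481 (1854).

\bibitem{jl} Jona-Lasinio G., \emph{On Clausius' approach to entropy and analogies in non-equilibrium}, arXiv:2306.04395 (2023).

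\bibitem{mft} Bertini L., De Sole A., Gabrielli D., Jona-Lasinio G., Landim C., \emph{Macroscopic fluctuation theory}, Rev. Mod. Phys. {\bf 87}, 593 (2015).

\bibitem{qc} Bertini L., De Sole A., Gabrielli D., Jona-Lasinio G., Landim C., \emph{Quantitative analysis of Clausius inequality}, J. Stat. Mech. P10018 (2015).

\bibitem{gjl} Gabrielli D., Jona-Lasinio G., \emph{On the equivalence and optimality of transformations of diffusive systems}, arXiv:2509.14450 (2025).

\bibitem{op} Oono Y., Paniconi M., \emph{Steady state thermodynamics}, Progr. Theor. Phys. Suppl. {\bf 130}, 29 (1998).

\bibitem{knst} Komatsu T.S., Nakagawa N., Sasa S., Tasaki H., \emph{Steady state thermodynamics for heat conduction: microscopic derivation}, Phys. Rev. Lett. {\bf 100}, 230602 (2008).

\bibitem{mn} Maes C., Neto\v cn\'y K., \emph{A nonequilibrium extension of the Clausius heat theorem}, J. Stat. Phys. {\bf 154}, 188 (2014).

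\bibitem{sh} Sagawa T., Hayakawa H., \emph{Geometrical expression of excess entropy production}, Phys. Rev. E {\bf 84}, 051110 (2011).

\bibitem{hs} Hatano T., Sasa S., \emph{Steady-state thermodynamics of Langevin systems}, Phys. Rev. Lett. {\bf 86}, 3463 (2001).

\bibitem{bgjl} Bertini L., Gabrielli D., Jona-Lasinio G., Landim C., \emph{Clausius inequality and optimality of quasistatic transformations for nonequilibrium stationary states}, Phys. Rev. Lett. {\bf 110}, 020601 (2013).

\bibitem{nyki} Nagayama R., Yoshimura K., Kolchinsky A., Ito S., \emph{Geometric thermodynamics of reaction-diffusion systems: thermodynamic trade-off relations and optimal transport for pattern formation}, arXiv:2311.16569 (2023).

\bibitem{blmv} Bodineau T., Lebowitz J.L., Mouhot C., Villani C., \emph{Lyapunov functionals for boundary-driven nonlinear drift-diffusion equations}, Nonlinearity {\bf 27}, 2111 (2014).

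\bibitem{guo} Guo Z.-Y., Zhu H.-Y., Liang X.-G., \emph{Entransy: a physical quantity describing heat transfer ability}, Int. J. Heat Mass Transfer {\bf 50}, 2545 (2007).

\bibitem{tel} Tellegen B.D.H., \emph{A general network theorem, with applications}, Philips Res. Rep. {\bf 7}, 259 (1952).

\bibitem{su} Sylvester J., Uhlmann G., \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. {\bf 125}, 153 (1987).

\bibitem{sun} Sun Z., \emph{On a quasilinear inverse boundary value problem}, Math. Z. {\bf 221}, 293 (1996).

\bibitem{dhp} Denk R., Hieber M., Pr\"uss J., \emph{$\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type}, Mem. Amer. Math. Soc. {\bf 166}, no.~788 (2003).

\end{thebibliography}
\end{document}
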